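\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{On the whole spectrum of the linearized Gel'fand problem\\ and the number of peaks of its eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We linearize the Gel'fand problem at solutions which blow up at $m$ points. We expand the first $m$ eigenvalues to all orders in $1/\log\lambda$, with a remainder of optimal size, and we obtain corresponding expansions of the eigenfunctions. The same is done for $m$ eigenvalues in every higher cluster. All the other eigenvalues converge at a power rate, and we find their leading corrections in generic domains. We also prove that generically each of the first $m$ eigenfunctions has $m$ peaks, whereas for $2\le k\le m$ the $k$-th one can have any number of peaks from $2$ to $m$, even if its eigenvalue is simple.
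\end{abstract}

\section{Introduction and statement of the main results}

Let $\Omega\subset\R^2=\mathbb C$ be a smooth bounded domain. We are concerned with the Gel'fand problem
\begin{equation}\label{gel}
-\Delta u=\lambda e^u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
We fix solutions $u_n$, with $\lambda=\lambda_n\to0$, which blow up exactly on a set $\mathcal S=\{\kappa_1,\dots,\kappa_m\}\subset\Omega$. Our object is the problem
\begin{equation}\label{eig}
-\Delta v=\mu\lambda_ne^{u_n}v\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega,\qquad \|v\|_\infty=1,
\end{equation}
with eigenvalues $\mu_n^1<\mu_n^2\le\dots$ and eigenfunctions $v_n^k$.

Some notation is needed. Let $G(x,y)=-\frac1{2\pi}\log|x-y|+K(x,y)$ be the Dirichlet Green function and $R(x)=K(x,x)$. For $x=(x_1,\dots,x_m)$ with distinct entries, let $\G(x)$ be the matrix with $\G_{jj}=R(x_j)$ and $\G_{ij}=G(x_i,x_j)$ for $i\ne j$. With $\one=(1,\dots,1)$, set
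\[
H^m(x)=\tfrac12\,\one\cdot\G\one,\qquad h(x)=2\diag(\G\one)-\G .
\]
By \cite{NS}, $\kappa=(\kappa_1,\dots,\kappa_m)$ is a critical point of $H^m$ and
\begin{equation}\label{ns}
u_n\to u_\infty=8\pi\sum_jG(\cdot,\kappa_j)\quad\text{in }C^2_{loc}(\overline\Omega\setminus\mathcal S).
\end{equation}
Let $x_{j,n}\to\kappa_j$ be a maximum point of $u_n$ in a small fixed ball around $\kappa_j$, and put $x_n=(x_{j,n})_j$ and $h_n=h(x_n)$. The eigenvalues of $h_n$ and $h(\kappa)$, in increasing order, are $\Lambda_n^k$ and $\Lambda^k$. Define $\delta_{j,n}$ by $\lambda_ne^{u_n(x_{j,n})}\delta_{j,n}^2=1$.

\begin{definition}[\cite{GGO}]
A sequence $v_n$ has a \emph{peak} at $\kappa_j$ if $\liminf|v_n(y_n)|>0$ for some $y_n\to\kappa_j$.
\end{definition}

Gladiali, Grossi and Ohtsuka \cite{GGO} raised the following problem.

\begin{question}\label{q1}
If $k\le m$ and $\mu_n^k$ is simple, must $v_n^k$ have a peak at every $\kappa_j$?
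\end{question}

Their results, which are our starting point, read as follows.

\begin{theorem}[\cite{GGO}]\label{old}
For $1\le k\le m$,
\[
\mu_n^k=-\frac1{2\log\lambda_n}+\Big(2\pi\Lambda^k-\frac{3\log2-1}2+o(1)\Big)\frac1{(\log\lambda_n)^2}.
\]
Along a subsequence $(v_n^k(x_{j,n}))_j$ tends to an eigenvector $c$ of $h(\kappa)$ for $\Lambda^k$, and locally uniformly
\[
v_n^k(x_{j,n}+\delta_{j,n}y)=v_n^k(x_{j,n})-2\mu_n^kc_j\log(1+|y|^2/8)+o(\mu_n^k).
\]
Moreover $v_n^1$ has $m$ peaks, and $v_n^k$ has at least two if $k\ge2$ and $\mu_n^k$ is simple.
\end{theorem}

Ohtsuka and Sato \cite{OS} extended this theorem, with the same precision, to the nonlinearity $\lambda V(x)e^u$. In \cite{GGOS} the eigenvalues $\mu_n^{m+1},\dots,\mu_n^{3m}$ are expanded up to $o(\lambda_n)$ and it is shown that $\mu_n^{3m+1}>1$. For $m=1$ the first four eigenvalues are estimated in \cite{GG}. We know of no finer expansions, and of none for higher indices.

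For integers $\ell\ge0$ put
\[
\alpha_\ell=\tfrac12\ell(\ell+1),\qquad k_\ell=m\ell(\ell+2).
\]
It will turn out that $\mu_n^k\to\alpha_\ell$ exactly when $m\ell^2<k\le k_\ell+m$. The last $m$ members of each of these clusters behave like the first $m$ eigenvalues, which form the cluster $\ell=0$. For $\mu>0$ define $\nu>0$ by $\nu(\nu+1)=2\mu$, and let $P_\nu$ be the Legendre function. Constants may depend on $\ell$ but never on $n$.

\begin{theorem}\label{fun}
Let $\ell\ge0$ and $1\le k\le m$. Let $v_n$ be any eigenfunction for $\mu_n^{k_\ell+k}$, let $\nu_n$ be the corresponding value of $\nu$, and put $c_{j,n}=v_n(x_{j,n})$. Then $c_n=(c_{j,n})_j$ stays away from $0$, and
\begin{itemize}
\item[i)] $h_nc_n=\Lambda_n^kc_n+O(\lambda_n)$;
\item[ii)] $v_n(x_{j,n}+\delta_{j,n}y)=c_{j,n}P_{\nu_n}\big(\frac{8-|y|^2}{8+|y|^2}\big)+O(\lambda_n^{1/2})$ locally uniformly in $\R^2$;
\item[iii)] $v_n=4\sin(\pi\nu_n)\sum_jc_{j,n}G(\cdot,x_{j,n})+O(\lambda_n/|\log\lambda_n|)$ locally uniformly in $\overline\Omega\setminus\mathcal S$;
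\item[iv)] $v_n$ has a peak at $\kappa_j$ if and only if $\liminf|c_{j,n}|>0$.
\end{itemize}
\end{theorem}

We say that a property holds in \emph{generic domains} if, for every $\Omega$, it holds in $\Psi(\Omega)$ for a residual set of smooth embeddings $\Psi:\overline\Omega\to\R^2$, in the $C^\infty$ topology. The answer to Question \ref{q1} is positive generically and negative in general.

\begin{theorem}\label{peaks}
i) In generic domains, for every $m$, every sequence $u_n$ as above, every $\ell\ge0$ and $1\le k\le m$, the eigenvalue $\mu_n^{k_\ell+k}$ is simple for large $n$ and its eigenfunction has $m$ peaks.

ii) Let $2\le k\le m$ and $2\le s\le m$. There are a smooth bounded simply connected domain and solutions $u_n$ blowing up at $m$ points such that $\mu_n^k$ is simple and $v_n^k$ has exactly $s$ peaks.
\end{theorem}

So the restrictions on the number of peaks in Theorem \ref{old} are the only ones. A second problem in \cite{GGO} is the following.

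\begin{question}
Which multiplicities do the first $m$ eigenvalues have?
\end{question}

Lower bounds for symmetric solutions in an annulus are given in \cite{GGO}. We find the exact values in that setting.

\begin{theorem}\label{ann}
Let $\Omega$ be an annulus, $m\ge2$, and let $u_n$ be invariant under the rotation by $2\pi/m$. For each $\ell$ and large $n$, the distinct values among $\mu_n^{k_\ell+1},\dots,\mu_n^{k_\ell+m}$, in increasing order, have multiplicities $1,2,\dots,2$ if $m$ is odd and $1,2,\dots,2,1$ if $m$ is even.
\end{theorem}

All of this rests on our main theorem. With $\psi=\Gamma'/\Gamma$, let
\[
T(\mu)=\psi(-\nu)+\psi(1+\nu)-2\psi(1)=\sum_{i\ge0}\Big(\frac{2i+1}{2(\mu-\alpha_i)}+\frac2{i+1}\Big).
\]
On $(\alpha_\ell,\alpha_{\ell+1})$ this function decreases from $+\infty$ to $-\infty$. We call its inverse there $T_\ell^{-1}$.

\begin{theorem}\label{main}
For every $\ell\ge0$ and $1\le k\le m$, with $L_n^k=\log(8/\lambda_n)-4\pi\Lambda_n^k$,
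\begin{equation}\label{sec}
\mu_n^{k_\ell+k}=T_\ell^{-1}(L_n^k)+O\Big(\frac{\lambda_n}{(\log\lambda_n)^2}\Big).
\end{equation}
When $\Omega$ is the unit disc, the remainder has exactly this order for every $\ell$.
\end{theorem}

No nondegeneracy is assumed. Since $1/T$ has a simple zero at $\alpha_\ell$, the function $T_\ell^{-1}(L)$ is a convergent power series in $1/L$ for large $L$. For example,
\begin{align*}
T_0^{-1}(L)&=\frac1{2(L-1)}-\frac1{2(L-1)^3}-\frac{\zeta(3)-1}{(L-1)^4}+O(L^{-5}),\\
T_\ell^{-1}(L)&=\alpha_\ell+\frac{2\ell+1}{2(L-\chi_\ell)}+O(L^{-3}),\qquad \chi_\ell=\frac1{2\ell+1}+\sum_{i=1}^\ell\frac2i .
\end{align*}
The term $1/(2(L-1))$ already gives the eigenvalue expansion of Theorem \ref{old}. We shall see that $\nabla H^m(x_n)=O(\lambda_n)$. Hence $\Lambda_n^k$ can be replaced by $\Lambda^k$ in \eqref{sec} if $\kappa$ is a nondegenerate critical point.

It remains to describe the first $2m\ell$ members of each cluster. Since $\kappa$ is critical, there is a unique holomorphic germ $w_j(z)=z-\kappa_j+O((z-\kappa_j)^3)$ such that
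\begin{equation}\label{germ}
e^{u_\infty}=\mathrm{const}\cdot|w_j'|^2|w_j|^{-4}\quad\text{near }\kappa_j .
\end{equation}
Indeed, \eqref{germ} prescribes $(1/w_j)'$, and criticality says that its residue vanishes. Let $Y_0=(2\pi)^{-1/2}$ and, for $p\ge1$, $Y_p(w)=\pi^{-1/2}\mathrm{Re}\,w^p$ and $Y_{-p}(w)=\pi^{-1/2}\mathrm{Im}\,w^p$. Define coefficients of Grunsky type by
\begin{equation}\label{M}
G\big(w_i^{-1}(w),w_j^{-1}(\hat w)\big)+\frac{\delta_{ij}}{2\pi}\log|w-\hat w|=\sum_{p,q\in\mathbb Z}M_{ip,jq}Y_p(w)Y_q(\hat w).
\end{equation}
Let $M^{(\ell)}$ be the symmetric matrix of order $2m\ell$ formed by the entries with $1\le|p|,|q|\le\ell$. Set
\[
\eps_{j,n}=\sqrt8\,\delta_{j,n},\qquad d_j=\tfrac18e^{4\pi(\G(\kappa)\one)_j},\qquad b_{\ell,p}=\frac{(2\ell+1)(\ell+p)!}{(\ell-p)!\,((p-1)!)^2}.
\]
Let $E_n$ be the diagonal matrix with entry $b_{\ell,|p|}^{1/2}\eps_{j,n}^{|p|}$ in position $(j,p)$. We write $e_i(A)$ for the $i$-th smallest eigenvalue of $A$.

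\begin{theorem}\label{power}
Let $\ell\ge1$.

i) There are $\omega_n\to0$ such that, for $1\le i\le2m\ell$,
\[
e_i\big(E_n(-M^{(\ell)}-\omega_nI)E_n\big)\le\mu_n^{m\ell^2+i}-\alpha_\ell\le e_i\big(E_n(-M^{(\ell)}+\omega_nI)E_n\big).
\]
In particular these eigenvalues are $\alpha_\ell+O(\lambda_n)$.

ii) Suppose that $M^{(1)},\dots,M^{(\ell)}$ are invertible. Let $C_p$ be the Schur complement of $M^{(p-1)}$ in $M^{(p)}$, with $C_1=M^{(1)}$, and let $D=\diag(d_1,d_1,\dots,d_m,d_m)$. Then these eigenvalues are, up to their order,
\[
\alpha_\ell-b_{\ell,p}\,(8\lambda_n)^p\big(e_i(D^pC_pD^p)+o(1)\big),\qquad 1\le p\le\ell,\quad 1\le i\le2m,
\]
and no $e_i(D^pC_pD^p)$ is zero.

iii) In generic domains every $M^{(p)}$ is invertible at every critical point of every $H^m$.
\end{theorem}

Thus in generic domains we know the leading correction of every eigenvalue. Without invertibility we only claim i). Some assumption is needed in ii): in the setting of Theorem \ref{ann}, the angular derivative of $u_n$ gives the eigenvalue $1$ exactly. We do not study the eigenfunctions belonging to Theorem \ref{power}.

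Finally, the expansion to all orders persists in the setting of \cite{OS}.

\begin{theorem}\label{var}
Replace $e^u$ by $Ve^u$ in \eqref{gel} and \eqref{eig}, where $0<V\in C^1(\overline\Omega)$, and add $\frac1{4\pi}\diag(\log V(x_j))$ to $h(x)$. Then \eqref{sec} holds with remainder $O(\lambda_n^{1/2}|\log\lambda_n|)$, and $\mu_n^k=\alpha_\ell+O(\lambda_n^{1/2}|\log\lambda_n|)$ for $m\ell^2<k\le k_\ell$.
\end{theorem}

The main observation is that, in a suitable conformal coordinate, each bubble is exactly a round sphere with a small cap removed, so that \eqref{eig} separates there. The coordinate comes from Liouville's formula, and this complex analytic approach to blow-up goes back to \cite{NS}. We then count eigenvalues with Dirichlet-to-Neumann forms, as in \cite{F}. For domains with small holes, logarithmic series were summed by matched asymptotics in \cite{WHK}, and splitting of eigenvalues at different rates is studied in \cite{ALM}. Domain variations were used in \cite{BMP} to prove the generic Morse property of functions like $H^m$, and dumbbell domains were used in \cite{EGP} to construct blow-up solutions.

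Section \ref{s2} contains the preliminaries. Section \ref{s3} proves Theorem \ref{main} and Theorem \ref{power} i), ii), and Section \ref{s4} proves Theorem \ref{fun}. The results on generic and special domains are proved in Section \ref{s5}, and Theorem \ref{var} in Section \ref{s6}.

\section{Preliminaries}\label{s2}

We usually omit the index $n$, which is always large, and write $\rho=\lambda e^u$.

\begin{proposition}\label{coord}
There are $r_0>0$ and conformal maps $w_{j,n}(z)=z-x_{j,n}+O((z-x_{j,n})^3)$ from disjoint neighbourhoods of the $\kappa_j$ onto $B_{2r_0}(0)$, converging to $w_j$, such that in these neighbourhoods
\begin{equation}\label{bub}
\rho=\frac{8\eps_j^2|w_{j,n}'|^2}{(\eps_j^2+|w_{j,n}|^2)^2}.
\end{equation}
Moreover $\nabla H^m(x_n)=O(\lambda)$ and
\begin{equation}\label{eps}
\log(8\eps_j^2/\lambda)=8\pi(\G(x_n)\one)_j+O(\lambda).
\end{equation}
In particular $\eps_j^2=8\lambda d_j^2(1+o(1))$.
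\end{proposition}

\begin{proof}
By \eqref{gel}, $Q=u_{zz}-\frac12u_z^2$ is holomorphic. By \eqref{ns} and the maximum principle it converges uniformly near $\kappa_j$. Let $y_1,y_2$ solve $y''+\frac12Qy=0$ with Cauchy data $(1,0)$ and $(0,1)$ at $x_j$.

The real function $W=e^{-(u-u(x_j))/2}$ satisfies $W_{zz}+\frac12QW=0$, so it is a Hermitian form in $(y_1,y_2)$ with constant coefficients. At $x_j$ we have $W=1$, $W_z=0$ and $W_{z\bar z}=\eps_j^{-2}$. Hence $W=|y_1|^2+\eps_j^{-2}|y_2|^2$. This is \eqref{bub} for $w=w_{j,n}=y_2/y_1$, because $w'=y_1^{-2}$. These maps converge and have $w'(x_j)=1$, $w''(x_j)=0$, so they are univalent on a fixed neighbourhood.

On $|w|=r_0$ we have $\rho\asymp\lambda$. Since $\lambda\eps_j^2=8e^{-u(x_j)}\to0$, \eqref{bub} forces $\eps_j^2\asymp\lambda$.

Let $u^*$ be obtained by adding to $u$, near each $x_j$, the function $2\log(1+\eps_j^2/|w|^2)$ times a fixed cut-off in $w$ equal to $1$ for $|w|\le r_0$. Then $u^*-8\pi\sum_iG(\cdot,x_i)$ vanishes on $\partial\Omega$ and has Laplacian $O(\lambda)$, so it is $O(\lambda)$. For $|w|<r_0$ it is the harmonic function
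\[
\log\frac{8\eps_j^2}\lambda+2\log|w'|-4\log\Big|\frac w{z-x_j}\Big|-8\pi\Big(K(z,x_j)+\sum_{i\ne j}G(z,x_i)\Big).
\]
Its value and its gradient at $x_j$ give the two estimates. Letting $n\to\infty$ shows that the limit of $w_{j,n}$ satisfies \eqref{germ}.
\end{proof}

Fix a small $r\le r_0$. Put $\Omega_j=\{|w_{j,n}|<r\}$ and $\Omega_0=\Omega\setminus\bigcup_j\overline\Omega_j$, so that $\rho\le C\lambda$ in $\Omega_0$. In $\Omega_j$ write $w_{j,n}=\eps_je^{\tau+i\varphi}$. The boundary is $\tau=\tau_j=\log(r/\eps_j)$, and $e^{-2\tau_j}\asymp\lambda$. By \eqref{bub}, the Fourier modes of order $\pm p$ of a solution of $-\Delta v=\mu\rho v$ satisfy
\[
\Phi''=(p^2-2\mu\sech^2\tau)\Phi .
\]
This is Legendre's equation in the variable $-\tanh\tau$. Its solution regular at $w=0$ is
\[
\Phi_p(\tau)=e^{p\tau}F_p(\sigma),\qquad F_p(\sigma)={}_2F_1(-\nu,\nu+1;p+1;\sigma),\qquad\sigma=(1+e^{-2\tau})^{-1}.
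\]
In particular $\Phi_0=P_\nu(-\tanh\tau)$. We put $\beta_{j,p}=\Phi_p'(\tau_j)/\Phi_p(\tau_j)$.

\begin{lemma}\label{leg}
The following hold uniformly for bounded $\mu>0$ different from all the $\alpha_i$.

a) $|F_p-1|\le C/p$ on $[0,1]$ for all $p\ge1$.

b) For fixed $p\ge1$ we have $\Phi_p=A_pf_++B_pf_-$, where $f_\pm\sim e^{\pm p\tau}$ and $f_\pm'/f_\pm\to\pm p$ as $\tau\to+\infty$, and $B_p$ is bounded. As $\mu\to\alpha_\ell$, $A_p$ has a nonzero limit if $p>\ell$, while for $p\le\ell$
\[
B_p\to(-1)^{\ell-p},\qquad A_p\sim-(-1)^{\ell-p}\frac{2p}{b_{\ell,p}}(\mu-\alpha_\ell).
\]

c) $\Phi_0=-\frac2\pi\sin(\pi\nu)\big[(\tau-\frac12T(\mu))f+g\big]$, where, as $\tau\to+\infty$, the functions $f-1$, $f'$, $g'$ are $O(e^{-2\tau})$ and $g=-2\mu e^{-2\tau}+O(e^{-4\tau})$.

d) For $p\ge0$,
\[
\beta_{j,p+1}=(p+1)\tanh\tau_j+\frac{2(\alpha_p-\mu)\sech^2\tau_j}{\beta_{j,p}+p\tanh\tau_j}.
\]
If $0\le\beta_{j,p_0}<\infty$ for some $p_0\ge1$, then $|\beta_{j,p}-p|\le Cp\lambda$ for all $p>p_0$.
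\end{lemma}

\begin{proof}
a) For $i\ge1$ we have $(p+1)_i\ge\frac{p+1}2(2)_i$, and $(-\nu)_i(\nu+1)_i/((2)_i\,i!)=O(i^{-2})$. Now sum the hypergeometric series.

b) Take $f_-(\tau)=\Phi_p(-\tau)$ and $f_+=2pf_-\int_{\tau_*}^\tau f_-^{-2}$, with $\tau_*$ large and fixed. These solutions depend continuously on $\mu$, also at $\alpha_\ell$. Gauss' formula \cite[15.4.20]{DLMF} gives
\[
A_p=F_p(1)=\frac{p!\,(p-1)!}{\Gamma(p+1+\nu)\Gamma(p-\nu)} .
\]
For $p\le\ell$ use $1/\Gamma(p-\nu)\sim-(-1)^{\ell-p}(\ell-p)!\,(\nu-\ell)$ and $\nu-\ell\sim2(\mu-\alpha_\ell)/(2\ell+1)$. At $\mu=\alpha_\ell$, $\Phi_p$ is a multiple of $P_\ell^p(-\tanh\tau)$, which has parity $(-1)^{\ell-p}$. This gives the limit of $B_p$.

c) This is the logarithmic connection formula \cite[15.8.10]{DLMF} for $F_0$ at $\sigma=1$, with $f=F_0(1-\sigma)$ and $-\log(1-\sigma)=2\tau+\log(1+e^{-2\tau})$.

d) Differentiation shows that $Z=\cosh\tau\,\Phi_p'+p\sinh\tau\,\Phi_p$ satisfies
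\[
Z'-(p+1)\tanh\tau\,Z=2(\alpha_p-\mu)\sech\tau\,\Phi_p
\]
and solves the equation of order $p+1$. Letting $\tau\to-\infty$ gives $Z=\frac{2(\alpha_p-\mu)}{p+1}\Phi_{p+1}$, whence the recursion. If $p\ge1$ and $\beta_{j,p}\ge0$, the recursion yields $|\beta_{j,p+1}-(p+1)|\le C(p+1)\lambda$ with $C$ independent of $p$. Then $\beta_{j,p+1}\ge0$, and we can iterate.
\end{proof}

With the metric $\frac12\rho|dz|^2$, the set $\Omega_j$ is the unit sphere minus a cap which shrinks to a point. A point has zero capacity. Hence the Dirichlet eigenvalues $\mu$ of $\Omega_j$ in the mode $p\in\mathbb Z$ tend from above to $\alpha_{|p|},\alpha_{|p|+1},\dots$

Let $|\mu-\alpha_\ell|\le\frac12$. The number of these eigenvalues below $\mu$ is $0$ if $|p|>\ell$, and it is $\ell-|p|$ or $\ell-|p|+1$ if $|p|\le\ell$. In the last case we call the mode $(j,p)$ \emph{crossed}. By Sturm's theorem this number equals the number of zeros of $\Phi_{|p|}$ in $(-\infty,\tau_j)$. So, for $|p|\le\ell$ and $\Phi_{|p|}(\tau_j)\neq0$,
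\begin{equation}\label{cross}
(j,p)\text{ is crossed}\iff(-1)^{\ell-|p|}\Phi_{|p|}(\tau_j)<0 .
\end{equation}
Altogether the $\Omega_j$ have $m\ell^2+\#\{\text{crossed modes}\}$ Dirichlet eigenvalues below $\mu$.

\section{Fine behavior of the eigenvalues}\label{s3}

Let $N(\mu)=\#\{k:\mu_n^k<\mu\}$, and let $\pos A$ be the number of positive eigenvalues of a symmetric matrix $A$. Let $\mathcal H$ be the space of $v\in H_0^1(\Omega)$ which are harmonic in $\Omega_1,\dots,\Omega_m$, with $\|v\|^2=\int_\Omega|\nabla v|^2$. The Fourier coefficients
\[
\gamma_{j,p}(v)=\int_0^{2\pi}v\big(w_{j,n}^{-1}(re^{i\varphi})\big)Y_p(e^{i\varphi})\,d\varphi
\]
satisfy $\sum(1+|p|)\gamma_{j,p}(v)^2\le C\|v\|^2$.

The functional $\gamma_{j,p}$ is represented in $\mathcal H$ by $g_{j,p}(x)=\gamma_{j,p}(G(x,\cdot))$. Expanding $\log|w-\hat w|$ in a Fourier series, we find the Gram matrix of these functions:
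\begin{equation}\label{gram}
S_{ip,jq}=s_p\delta_{ij}\delta_{pq}+r^{|p|+|q|}M^n_{ip,jq},\qquad s_0=-\log r,\quad s_p=\frac1{2|p|}\ \ (p\ne0).
\end{equation}
Here $M^n$ is defined by \eqref{M} with $w_{j,n}$ in place of $w_j$. Its entries tend to those of $M$, and $M^n_{i0,j0}=2\pi\G_{ij}(x_n)$.

If $\mu$ is not a Dirichlet eigenvalue of any $\Omega_j$, define on $\mathcal H$ the form
\[
q_\mu(v)=\|v\|^2-\mu\int_{\Omega_0}\rho v^2+\sum_{j,p}(\beta_{j,|p|}-|p|)\gamma_{j,p}(v)^2 .
\]

\begin{proposition}\label{count}
Let $|\mu-\alpha_\ell|\le\frac12$ be as above, and let $J$ be a fixed set of modes with $|p|\le\ell$. Suppose that there are $\theta_a\neq0$, $a\in J$, and $\eta\le\frac12$ such that
\begin{equation}\label{approx}
\Big|q_\mu(v)-\|v\|^2-\sum_{a\in J}\theta_a^{-1}\gamma_a(v)^2\Big|\le\eta\|v\|^2\quad\text{on }\mathcal H .
\end{equation}
Suppose also that $a\in J$ is crossed exactly when $\theta_a>0$, and that $N_0$ modes outside $J$ are crossed. Then, with $\Theta=\diag(\theta_a)$ and $S$ restricted to $J$,
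\[
\pos(S+\Theta-C\eta I)\le N(\mu)-m\ell^2-N_0\le\pos(S+\Theta+C\eta I).
\]
\end{proposition}

\begin{proof}
$N(\mu)$ is the Morse index of $\int_\Omega(|\nabla v|^2-\mu\rho v^2)$. For this form, $H_0^1(\Omega)$ is the orthogonal sum of the spaces $H_0^1(\Omega_j)$, $j\ge1$, and the space of functions which solve $-\Delta v=\mu\rho v$ in $\Omega_1,\dots,\Omega_m$. Identify the latter space with $\mathcal H$ through the values on $\Omega_0$. The contribution of $\Omega_j$ to the form is then $\sum_p\beta_{j,|p|}\gamma_{j,p}^2$, while the harmonic extension has energy $\sum_p|p|\gamma_{j,p}^2$. So the form becomes $q_\mu$, and
\[
N(\mu)=m\ell^2+N_0+\pos\Theta+\ind q_\mu .
\]
The form $q_\mu$ lies between the two forms $(1\pm\eta)\|v\|^2+\sum_J\theta_a^{-1}\gamma_a^2$. These split along the span of the $g_a$, $a\in J$, and are positive on its orthogonal complement. On the span, in the coordinates $\gamma_a$, their matrices are $S_\pm^{-1}+\Theta^{-1}$, where $S_\pm=S/(1\pm\eta)>0$. Computing the index of
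$\left(\begin{smallmatrix}S_\pm^{-1}&I\\ I&-\Theta\end{smallmatrix}\right)$
by its two Schur complements gives
\[
\pos\Theta+\ind(S_\pm^{-1}+\Theta^{-1})=\pos(S_\pm+\Theta).
\]
Since $S$ is bounded, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t_0>1+\max_k|\Lambda^k|$. For $|t|\le t_0$ let
\[
\mu=\mu(t)=T_\ell^{-1}\big(\log(8/\lambda)-4\pi t\big).
\]
This is increasing in $t$, and $\mu-\alpha_\ell\asymp1/|\log\lambda|$. Take $J=\{(j,0)\}_j$ and $\theta_j=1/\beta_{j,0}$. By \eqref{eps}, $\tau_j-\frac12T(\mu)$ is bounded, so Lemma \ref{leg} c) gives
\begin{equation}\label{theta}
\theta_j=\tau_j-\tfrac12T(\mu)+O(\lambda)=\log r-4\pi(\G(x_n)\one)_j+2\pi t+O(\lambda).
\end{equation}
We choose $r$ so small that $\theta_j\le-1$. By Lemma \ref{leg} c) and \eqref{cross}, no mode of $J$ is crossed.

For fixed $p\ge1$, Lemma \ref{leg} b) gives $|A_p|\ge c/|\log\lambda|$, and therefore
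\begin{equation}\label{Fp}
\Phi_p(\tau_j)=A_pe^{p\tau_j}(1+o(1)).
\end{equation}
The sign of $A_p$ shows that all modes with $1\le|p|\le\ell$ are crossed. Thus $N_0=2m\ell$.

Since $\theta_j$ is bounded, Lemma \ref{leg} d) gives
\[
\beta_{j,1}=\tanh\tau_j-2\mu\theta_j\sech^2\tau_j=1+O(\lambda),
\]
and then $|\beta_{j,p}-p|\le Cp\lambda$ for all $p\ge1$. So $\mu$ is not a Dirichlet eigenvalue of any $\Omega_j$, and \eqref{approx} holds with $\eta=O(\lambda)$. By \eqref{gram} and \eqref{theta},
\begin{equation}\label{ST}
S+\Theta=2\pi(tI-h_n)+O(\lambda).
\end{equation}
Proposition \ref{count} now yields
\[
\#\{k:\Lambda_n^k<t-C\lambda\}\le N(\mu(t))-k_\ell\le\#\{k:\Lambda_n^k<t+C\lambda\}.
\]
Hence $\mu_n^{k_\ell+k}=\mu(t)$ for some $t=\Lambda_n^k+O(\lambda)$. Since $\mu'(t)\asymp(\log\lambda)^{-2}$, this is \eqref{sec}.

In the unit disc, $\rho=8\eps^2/(\eps^2+|z|^2)^2$ with $\lambda=8\eps^2/(1+\eps^2)^2$, and $h_n=0$. The equation $\Phi_0(-\log\eps)=0$ gives radial eigenvalues. By Lemma \ref{leg} c) it has a root $\mu\in(\alpha_\ell,\alpha_{\ell+1})$ with
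\[
T(\mu)=-\log\eps^2-4\mu\eps^2+O(\eps^4)=\log\frac8\lambda-\frac{1+2\alpha_\ell}4\lambda+o(\lambda).
\]
By the count above this root is $\mu_n^{k_\ell+1}$. So the remainder is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power} i), ii)]
Fix a large $C_0$. Let $\mu=\alpha_\ell+\xi$ with $0<|\xi|\le C_0\lambda$, excluding the finitely many Dirichlet eigenvalues of the $\Omega_j$. All terms $o(1)$ below are uniform in $\xi$. Let $J$ consist of the modes with $1\le|p|\le\ell$.

We have $\sin\pi\nu=O(\lambda)$ and $\pi^{-1}T(\mu)\sin\pi\nu\to(-1)^\ell$. By Lemma \ref{leg} c), $\Phi_0(\tau_j)\to(-1)^\ell$ and $\beta_{j,0}\to0$. Thus $N_0=0$. By Lemma \ref{leg} b), $\beta_{j,\ell+1}\to\ell+1$. By d), $\beta_{j,p}=p(1+o(1))$ uniformly in $p>\ell$.

For $1\le p\le\ell$ put, with all functions evaluated at $\tau_j$,
\[
y=-\frac{A_pf_+}{B_pf_-}=\frac{2p\,r^{2p}\xi}{b_{\ell,p}\eps_j^{2p}}(1+o(1)),\qquad
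\theta_{j,\pm p}=\frac{y-1}{f_+'/f_+-f_-'/f_-}=\frac{y-1}{2p}(1+o(1)).
\]
Then $\Phi_p(\tau_j)=B_pf_-(1-y)$, so the mode is crossed exactly when $\theta_{j,p}>0$. Also
\[
\beta_{j,p}=f_+'/f_++\theta_{j,p}^{-1}=p+\theta_{j,p}^{-1}+o(1).
\]
Hence \eqref{approx} holds with $\eta=o(1)$.

In $S+\Theta$ the terms $\pm1/(2|p|)$ cancel. After conjugation by $\diag(r^{-|p|})$ this matrix becomes $M^{(\ell)}+o(1)+\xi E_n^{-2}(I+o(1))$, where the last factor is diagonal. A further diagonal congruence, close to the identity, removes that factor. So there are $\omega_n\to0$ with
\begin{equation}\label{sand}
\pos(M^{(\ell)}-\omega_nI+\xi E_n^{-2})\le N(\alpha_\ell+\xi)-m\ell^2\le\pos(M^{(\ell)}+\omega_nI+\xi E_n^{-2}).
\end{equation}
The outer terms count the eigenvalues of $E_n(-M^{(\ell)}\pm\omega_nI)E_n$ below $\xi$. For large $C_0$ all those eigenvalues lie in $(-C_0\lambda,C_0\lambda)$. This proves i).

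For ii) fix $p$ and take $\xi=t\,b_{\ell,p}(8\lambda)^p$, where $t\ne0$ and $D^pC_pD^p+tI$ is invertible. The $(j,q)$ entry of $\xi E_n^{-2}$ tends to $0$ if $|q|<p$, to $td_j^{-2p}$ if $|q|=p$, and to infinity with the sign of $t$ if $|q|>p$. Taking Schur complements, both outer terms of \eqref{sand} are eventually equal to
\[
\pos M^{(p-1)}+\pos(D^pC_pD^p+tI)+\begin{cases}2m(\ell-p),&t>0,\\0,&t<0.\end{cases}
\]
The matrix $C_p$ is invertible because $M^{(p)}$ is. On $t\ne0$ the count therefore jumps exactly at the $2m$ numbers $-e_i(D^pC_pD^p)$, according to multiplicity. By i), this locates $2m$ eigenvalues for each $p$, hence all $2m\ell$ of them.
\end{proof}

\begin{remark}
One has $M^{(1)}=\pi\,\mathrm{Hess}\,H^m(\kappa)$, so the case $\ell=1$ is the expansion in \cite{GGOS}. The identity is clear for the blocks with $i\ne j$. For $i=j$ let $\kappa_j=0$ and $w_j=z+az^3+\dots$ By \eqref{germ}, the quadratic part of $K(z,0)+\sum_{i\ne j}G(z,\kappa_i)$ is $\frac1{4\pi}\mathrm{Re}(az^2)$. Its Hessian equals the mixed Hessian of the term $\frac1{2\pi}\mathrm{Re}(az\hat z)$ which the change of coordinate adds to $K$ in \eqref{M}.
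\end{remark}

\section{Fine behavior of the eigenfunctions}\label{s4}

\begin{proof}[Proof of Theorem \ref{fun}]
We keep the notation of the proof of Theorem \ref{main}, with $\mu=\mu_n^{k_\ell+k}$ and $t=\Lambda_n^k+O(\lambda)$. Let $\hat v\in\mathcal H$ agree with $v$ on $\Omega_0$. Then $\hat v$ is in the kernel of $q_\mu$. By \eqref{approx},
\begin{equation}\label{vhat}
\hat v=\sum_ja_jg_{j,0}+O(\lambda\|\hat v\|)\ \text{ in }\mathcal H,\qquad a_j=-\gamma_{j,0}(v)/\theta_j .
\end{equation}
In particular $\|\hat v\|\le C|a|$. The radial part of $v$ in $\Omega_j$ is $c_j\Phi_0$. So Lemma \ref{leg} c) gives
\[
a_j=-\sqrt{2\pi}\,c_j\Phi_0'(\tau_j)=\sqrt{2\pi}\,\tfrac2\pi\sin(\pi\nu)\,c_j\,(1+O(\lambda)).
\]
Thus $\|\hat v\|\le C|c|/|\log\lambda|$. Applying $\gamma_{j,0}$ to \eqref{vhat} gives $(S+\Theta)a=O(\lambda|a|)$. By \eqref{ST} this is i).

By the mean value property, $g_{j,0}=\sqrt{2\pi}\,G(\cdot,x_j)$ in $\Omega_0$. Hence iii) holds in $H^1(\Omega_0)$. The remainder has Laplacian $-\mu\rho v$, which is $O(\lambda/|\log\lambda|)$ in $L^2(\Omega_0)$. Elliptic estimates give iii), since $r$ is arbitrarily small.

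In $\Omega_j$, with $\sigma_j=\sigma(\tau_j)$,
\[
v=c_j\Phi_0(\tau)+\sum_{p\ne0}\gamma_{j,p}(\hat v)\,Y_p(w/r)\,\frac{F_{|p|}(\sigma)}{F_{|p|}(\sigma_j)} .
\]
Use Lemma \ref{leg} a) for large $|p|$, and \eqref{Fp} for the finitely many other $p$. It follows that the quotients are at most $C|\log\lambda|$, uniformly in $p$. Therefore
\begin{equation}\label{inner}
|v-c_j\Phi_0|\le C|c|\,|w|\qquad\text{for }|w|\le r/2 .
\end{equation}
Now $\Phi_0=P_\nu\big(\frac{\eps_j^2-|w|^2}{\eps_j^2+|w|^2}\big)$, and $w=\delta_jy+O(\delta_j^3)$ at $z=x_j+\delta_jy$ for bounded $y$. This proves ii).

By Lemma \ref{leg} c), $\Phi_0$ is bounded in $\Omega_j$, so \eqref{inner} proves iv). It also gives $|v|\le C|c|$ on the sets $|w_{j,n}|\le r/2$. Outside them $|\Delta v|\le C\lambda$. By the maximum principle $1\le C|c|+C\lambda$, so $c$ stays away from $0$.
\end{proof}

\section{Proof of Theorems \ref{peaks}, \ref{ann} and \ref{power} iii)}\label{s5}

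We deform $\Omega$ into $(\mathrm{id}+tX)(\Omega)$, where $X$ is a smooth vector field, keeping the points $x_j$ fixed. A dot denotes $d/dt$ at $t=0$. With $\mathbf n$ the outer normal, Hadamard's formula reads
\[
\dot G(x,y)=\dot K(x,y)=\int_{\partial\Omega}\partial_{\mathbf n}G(\cdot,x)\,\partial_{\mathbf n}G(\cdot,y)\,X\cdot\mathbf n .
\]

\begin{lemma}\label{onto}
For distinct points $x_1,\dots,x_m$ and $c\in\R^m\setminus\{0\}$, the linear map $X\mapsto(\nabla\dot H^m(x),\dot h(x)c)\in\R^{2m}\times\R^m$ is onto.
\end{lemma}

\begin{proof}
Let $(a,g)$ be orthogonal to the image. Write $G_c=\sum_ic_iG(\cdot,x_i)$ and
\[
Z=\sum_i\big(2g_ic_iG(\cdot,x_i)+a_i\cdot\nabla_yG(\cdot,x_i)\big).
\]
Hadamard's formula gives $\partial_{\mathbf n}G_\one\,\partial_{\mathbf n}Z=\partial_{\mathbf n}G_g\,\partial_{\mathbf n}G_c$ on $\partial\Omega$. All four functions vanish on $\partial\Omega$. So the meromorphic function
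\[
\partial_zG_\one\,\partial_zZ-\partial_zG_g\,\partial_zG_c
\]
vanishes on $\partial\Omega$, hence identically. Its coefficient of order $-3$ at $x_i$ gives $a_i=0$. The coefficient of order $-2$ then gives $2g_ic_i-g_ic_i=0$. Thus $Z=0$ and $\partial_zG_g\,\partial_zG_c\equiv0$. Since $c\ne0$, we get $g=0$.
\end{proof}

Given fields $X_1,\dots,X_N$ and a small $t\in\R^N$, we compute $H^m$ and $h$ in the domain $(\mathrm{id}+\sum t_iX_i)(\Omega)$ and set
\[
\mathcal F(t,x,c,\Lambda)=\big(\nabla H^m(x),\,h(x)c-\Lambda c\big)\in\R^{3m}.
\]

\begin{proof}[Proof of Theorems \ref{peaks} i) and \ref{power} iii)]
Fix $m$, $p$ and a compact set $\mathcal C$ of $m$-tuples of distinct points of $\Omega$. Consider the embeddings $\Psi$ such that, at each critical point of $H^m$ in $\Psi(\mathcal C)$,
\begin{itemize}
\item[(A)] the Hessian is invertible and no eigenvector of $h$ has a zero entry;
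\item[(B)] $M^{(1)},\dots,M^{(p)}$ are invertible.
\end{itemize}
By compactness and the continuous dependence of $G$ on the domain, both (A) and (B) are open conditions. We show that they can be achieved by arbitrarily small deformations of any given domain, which we rename $\Omega$.

\emph{Condition (A).} By Lemma \ref{onto} and compactness, we can choose $X_1,\dots,X_N$ so that $\partial_t\mathcal F$ is onto for small $t$, $x$ near $\mathcal C$ and $|c|=1$. By Sard's theorem, for almost every such $t$ all critical points near $\mathcal C$ are nondegenerate.

If $m\ge2$, restrict $c$ to the sphere $\{|c|=1,\ c_j=0\}$, of dimension $m-2$. Then $\mathcal F^{-1}(0)$ is empty or a manifold of dimension
\[
N+2m+(m-2)+1-3m=N-1 .
\]
Its projection to the $t$-space has measure zero. So (A) holds for almost every small $t$.

\emph{Condition (B).} Under (A) there are finitely many critical points in $\mathcal C$. After a small deformation, all critical points in the deformed set are continuations of these. So it is enough to treat one critical point $\kappa$, and to make $M^{(p)}$ invertible assuming that $M^{(p-1)}$ is (no assumption if $p=1$).

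Choose a polynomial $\Pi$ with $\Pi(z)=(z-\kappa_j)^{2p+1}+O((z-\kappa_j)^{2p+2})$ for every $j$. Deform $\Omega$ by the conformal map $f=\mathrm{id}+t\Pi$, with $t$ real and small. The Green function is invariant, and $\kappa$ remains critical because $f''(\kappa_j)=0$. Let $\tilde w_j$ be the new germ composed with $f$. By \eqref{germ}, $(1/\tilde w_j)'=f'\cdot(1/w_j)'$, which gives
\[
\tilde w_j=w_j+t'w_j^{2p+1}+O(w_j^{2p+2}),\qquad t'=\tfrac{2p+1}{2p-1}\,t .
\]
Up to terms of total degree greater than $2p$, the left side of \eqref{M} therefore changes by
\[
\frac{\delta_{ij}}{2\pi}\,t'\,\mathrm{Re}\sum_{a+b=2p}w^a\hat w^b .
\]
Only the term $a=b=p$ affects $M^{(p)}$. It adds $\frac{t'}2\diag(1,-1,\dots,1,-1)$ to $C_p$. The resulting matrix is invertible for all but finitely many $t$.

Now intersect over all $m$, $p$ and a countable exhaustion by sets $\mathcal C$. This proves Theorem \ref{power} iii).

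Under (A) the $\Lambda^k$ are simple, since an eigenspace of dimension at least two contains a nonzero vector with $c_1=0$. By Theorems \ref{main} and \ref{power} i), $\mu_n^{k_\ell+k}$ is then simple. By Theorem \ref{fun} i), every limit point of $c_n$ is an eigenvector of $h(\kappa)$, so it has no zero entry. Theorem \ref{fun} iv) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{peaks} ii)]
Suppose that smooth simply connected domains with disjoint closures are joined by channels into a smooth simply connected domain, and let the widths of the channels tend to $0$. By Carath\'eodory's kernel theorem, $G$ converges to the Green function of the disjoint union, which is zero between different components. The difference is harmonic in each variable, so it tends to $0$ locally with all derivatives. Hence a nondegenerate critical point of $H^m$ for the union continues to a locally unique nondegenerate one. Recall also that the centre of a disc of radius $\varrho$ is a nondegenerate critical point of $R$, with value $\frac1{2\pi}\log\varrho$.

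All the domains in the next two steps are taken symmetric under $z\mapsto\bar z$. First join the unit discs centred at $\pm2i$ by a thin channel along the imaginary axis, and fix this domain. Its function $H^2$ has a nondegenerate critical point, and $\kappa_2=\bar\kappa_1$ by uniqueness. The matrix $h$ has the eigenvalues $h_{11}\pm G(\kappa_1,\kappa_2)$. The larger one, $\Lambda_+$, has the eigenvector $(1,-1)$.

Next place $m-2$ disjoint discs far out on the positive real axis. Choose their radii so that $k-2$ of the numbers $\frac1{2\pi}\log\varrho_i$ are smaller than $\Lambda_+$ and the others are larger. For the disjoint union, $h$ is block diagonal and $\Lambda_+$ is its $k$-th eigenvalue, which is simple. Join the pieces by much thinner channels along the real axis. We obtain a domain $\Omega$ and a nondegenerate critical point $\kappa$ with $\kappa_2=\bar\kappa_1$ and $\kappa_3,\dots,\kappa_m$ real. By symmetry $c^0=(1,-1,0,\dots,0)$ is an eigenvector of $h(\kappa)$. Its eigenvalue $\Lambda$ is close to $\Lambda_+$, so it is simple and it is the $k$-th.

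By Lemma \ref{onto} there are $3m$ fields for which $\partial_t\mathcal F(0,\kappa,c^0,\Lambda)$ is invertible. For every $c$ near $c^0$, the implicit function theorem gives a small $t$ with $\mathcal F(t,\kappa,c,\Lambda)=0$. Choose $c$ with exactly $s$ nonzero entries. In the deformed domain $\kappa$ is a nondegenerate critical point, and $c$ spans the eigenspace of the simple eigenvalue $\Lambda^k=\Lambda$.

By \cite{BP} (see also \cite{EGP}), every nondegenerate critical point of $H^m$ is the blow-up configuration of a sequence of solutions of \eqref{gel}. Theorems \ref{main} and \ref{fun}, applied to this sequence, give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ann}]
The $\kappa_j$ form an orbit of the rotation, and we may choose the $x_{j,n}$ to form one too. The matrix $h(\kappa)$ is circulant. With $G_j=G(\kappa_1,\kappa_{1+j})$, its eigenvalues are
\[
\Lambda_{(q)}=h_{11}-\sum_{j=1}^{m-1}G_j\cos\frac{2\pi qj}m,\qquad q\in\mathbb Z/m\mathbb Z .
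\]
Map the annulus conformally onto a cylinder $(0,a)\times\R/2\pi\mathbb Z$, and let $y$ be the height of the $\kappa_j$. With $\omega_i=i\pi/a$, separation of variables gives
\[
G_j=\sum_{i\ge1}\frac{\sin^2(\omega_iy)}{a\omega_i\sinh(\pi\omega_i)}\cosh\big(\omega_i(\pi-2\pi j/m)\big).
\]
For $b>0$, the $m$-periodic sequence defined by $f_j=\cosh(b(m/2-j))$, $0\le j\le m$, satisfies
\[
2f_j\cosh b-f_{j-1}-f_{j+1}=2\sinh b\,\sinh(bm/2)\,\delta_{j0}.
\]
Therefore
\[
\sum_{j=1}^{m-1}f_j\cos\frac{2\pi qj}m=\frac{\sinh b\,\sinh(bm/2)}{\cosh b-\cos(2\pi q/m)}-f_0 .
\]
This is strictly decreasing for $0\le q\le m/2$, so $\Lambda_{(q)}$ is strictly increasing there. Hence $h(\kappa)$ has the multiplicities listed in the statement. By Theorems \ref{main} and \ref{power} i), those of \eqref{eig} are no larger.

Let $0<q<m/2$. Suppose that the two corresponding eigenvalues of \eqref{eig} are distinct along a subsequence. Then they are simple, so the rotation multiplies each eigenfunction by $\pm1$. By Theorem \ref{fun}, $\Lambda_{(q)}$ has an eigenvector with $c_{j+1}=c_j$ for all $j$, or $c_{j+1}=-c_j$ for all $j$. This forces $q=0$ or $q=m/2$, a contradiction.
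\end{proof}

\section{Proof of Theorem \ref{var}}\label{s6}

Now $\rho=\lambda Ve^u$ and $\eps_j^2=8/\rho(x_j)$. We use the following facts from \cite{MW,Li}, collected in \cite[Section 1]{OS}. The convergence \eqref{ns} holds, $\eps_j^2\asymp\lambda$, and in a fixed ball around $x_j$
\[
\rho\asymp\rho_j:=\frac{8\eps_j^2}{(\eps_j^2+|z-x_j|^2)^2}.
\]
Take $x_j=0$, put $d=\eps_j+|z|$, and define $Q$ and $W$ as in Proposition \ref{coord}. Then $W\asymp d^2/\eps_j^2$ and $Q_{\bar z}=-\frac14\rho V_z/V$. Since $\int\rho(y)|z-y|^{-1}dy\le C/d$, the formulas of Green and Cauchy--Pompeiu give $|u_z|+|Q|\le C/d$. Hence
\[
W_{zz}=-\tfrac12QW=O(d/\eps_j^2),\qquad W_z=O(d/\eps_j^2).
\]
The equation for $u$ reads $WW_{z\bar z}-|W_z|^2=V/(V(0)\eps_j^2)$. Differentiating it we get
\[
\partial_zW_{z\bar z}=-\tfrac12QW_{\bar z}+\frac{V_z}{V(0)\eps_j^2W}=O(\eps_j^{-2}).
\]
As $W_{z\bar z}$ is real and equals $\eps_j^{-2}$ at $0$, we obtain $\eps_j^2D^2W=2I+O(d)$. Integrating twice gives $W=1+\eps_j^{-2}|z|^2(1+O(d))$, that is, $\rho=\rho_j(1+O(d))$.

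Let $\rho^0$ equal $\rho_j$ in $B_r(x_j)$ for each $j$, and $\rho$ elsewhere. Then $|\rho-\rho^0|\le C\eps_j^2/d^3$ in $B_r(x_j)$, so
\[
\eta:=\sup_x\int_\Omega G(x,y)|\rho-\rho^0|(y)\,dy=O(\lambda^{1/2}|\log\lambda|).
\]
This has two consequences. First, Green's formula gives
\[
u(x_j)=-4\log\eps_j+8\pi(\G(x_n)\one)_j+O(\lambda^{1/2}|\log\lambda|).
\]
So \eqref{eps} holds with $\log V(x_j)$ added on the right and with this remainder.

Second, $\int|\rho-\rho^0|v^2\le\eta\int|\nabla v|^2$ for $v\in H_0^1(\Omega)$. By the min-max principle, each $1/\mu_n^k$ changes by at most $\eta$ when $\rho$ is replaced by $\rho^0$.

The eigenvalue counts of Section \ref{s3} use only \eqref{bub}, \eqref{eps}, the convergence of the coordinates and the bound $\rho\le C\lambda$ in $\Omega_0$. They therefore apply to $\rho^0$ with $w_{j,n}=z-x_{j,n}$. The modified \eqref{eps} turns \eqref{ST} into the same formula for the new matrix $h_n$, with remainder $O(\lambda^{1/2}|\log\lambda|)$. The theorem follows. \qed

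\end{document}
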